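\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{\it Remark\/}
\newtheorem{example}{\it Example\/}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}

\title[Slow Growth of Periodic Orbits]{Slow Growth and Prescribed Numbers of Periodic Orbits of Hamiltonian Maps on $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finitely differentiable Hamiltonian diffeomorphisms of $\CP^n$, $n\ge 2$, with infinitely many periodic orbits whose number grows arbitrarily slowly. In every class $C^r$, $r<\infty$, this gives a negative answer to the problem of Albach, Hryniewicz and Oancea on quadratic growth. For large $n$, the number of orbits of each period $q\ge2$ can be prescribed freely, subject to a polynomial bound. We also obtain convex hypersurfaces with arbitrarily slow growth of closed characteristics.
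\\{\sc MSC:}\, 37J12, 37J46, 37C35
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the number of periodic orbits of a Hamiltonian diffeomorphism $\varphi$ of a closed symplectic manifold. Let $P(T)$ denote the number of periodic orbits of $\varphi$ whose minimal period is at most $T$. The search for lower bounds for $P(T)$ goes back to the work of Poincar\'e and Birkhoff on annulus maps.

\subsection{Area-Preserving Maps of the Sphere}
An irrational rotation of $S^2=\CP^1$ has exactly two periodic points. By a theorem of Franks \cite{Fr}, a Hamiltonian diffeomorphism of $S^2$ with a third periodic point has infinitely many. Linear lower bounds for their number were found by Franks and Handel \cite{FH} and by Le Calvez \cite{LC}. Recently, Albach \cite{Al} proved that either there are exactly two periodic orbits or
\begin{equation}
\liminf_{T\to\infty}\frac{\log P(T)}{\log T}\ge 2. \label{quadratic}
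\end{equation}
He also established (\ref{quadratic}) for closed geodesics of reversible Finsler metrics on $S^2$, improving the bound of Hingston \cite{Hi}, and conjectured the same dichotomy for Reeb flows on closed three-manifolds.

\subsection{The Problem in Higher Dimensions}
A generic rotation of $\CP^n$ has $n+1$ periodic points. Hofer and Zehnder \cite[p.~263]{HZ} asked whether further fixed points force infinitely many periodic orbits. Ginzburg and G\"urel \cite{GG2} showed that a hyperbolic fixed point does so. Shelukhin \cite{Sh} obtained the same conclusion when the number of fixed points, counted with the dimensions of their local Floer homologies, exceeds $n+1$. His argument gives $P(T)\ge cT/\log T$ for large $T$.

Albach, Hryniewicz and Oancea posed the following question, for closed symplectic manifolds in general and for $\CP^n$ in particular (Problems 1 and 3 of their contribution to \cite{AHO}):

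\smallskip
{\it Does every Hamiltonian diffeomorphism with infinitely many periodic orbits satisfy (\ref{quadratic})?}
\smallskip

\noindent No nondegeneracy is assumed. They point out the absence of counterexamples and suggest that the answer might be positive.

\subsection{Results and Outline of the Paper}
By a {\it $C^r$ Hamiltonian diffeomorphism}, $r\ge1$, we mean the time-one map of a time-periodic Hamiltonian of class $C^{r+1}$. We show that the answer is negative in each of these classes, and that no slower rate can take the place of (\ref{quadratic}).

In Section 2 we create equilibria in a linear flow on $\T^n\times\R^n$ without creating any other periodic trajectory. The phase space remains a union of invariant Lagrangian tori, and on one of them the motion is no longer quasi-periodic. The essential point is an estimate that is uniform with respect to a cyclic symmetry group of arbitrary order (Theorem \ref{local}).

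In Section 3 we obtain, for every $n\ge2$, a $C^{n-1}$ Hamiltonian diffeomorphism of $\CP^n$ for which $P(T)$ tends to infinity as slowly as we please (Theorem \ref{slow}).

In Section 4 we prove that every sequence of nonnegative integers $a_q=O(q^d)$ counts the orbits of minimal period $q$, apart from $n+1$ fixed points, of some $C^r$ Hamiltonian diffeomorphism of $\CP^n$, provided $n\ge r(d+5)+2$ (Theorem \ref{realization}). Finally, we transfer the slow growth to closed characteristics on convex hypersurfaces (Theorem \ref{convex}, Section 5).

The smoothness of our examples increases with $n$, but it is finite. We do not settle the problem for $C^\infty$ diffeomorphisms, nor its version for tori and aspherical manifolds (Problem 2 in \cite{AHO}).

Several ingredients are classical. Linear flows on tori stopped by a time change are due to Stepanoff (see Oxtoby \cite{Ox}). Building a system as a limit of conjugates of rotations is the idea of Anosov and Katok \cite{AK}. Finite smoothness was used to exclude periodic orbits on a single energy level by Herman \cite{He} and by Ginzburg and G\"urel \cite{GG1}. For Hamiltonian homeomorphisms, a related flexibility of fixed points was discovered by Buhovsky, Humili\`ere and Seyfaddini \cite{BHS}.

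\section{Stopping a Linear Flow}

Let $n\ge2$ and $\T^n=\R^n/\Z^n$. On $\T^n\times\R^n=\{(\theta,I)\}$ we consider the Hamiltonian equations $\dot\theta=\partial H/\partial I$, $\dot I=-\partial H/\partial\theta$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to $\Z$ or to $\Z^n$. Fix the vector
$$
\alpha=(\alpha_1,\dots,\alpha_n), \qquad \alpha_l=2^{l/(n+1)}.
$$
The numbers $1,\alpha_1,\dots,\alpha_n$ form a basis of a real number field, so $\alpha$ is badly approximable (e.g., see \cite{Sc}, Ch.~II and IV). That is, there is $\gamma\in(0,1]$ such that
\begin{equation}
\|\langle k,\alpha\rangle\|\ge\gamma|k|^{-n} \quad (0\ne k\in\Z^n), \qquad
\|i\alpha\|\ge\gamma |i|^{-1/n} \quad (0\ne i\in\Z). \label{dioph}
\end{equation}
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $n$.

\begin{theorem}\label{local}
Let $q\ge1$ be an integer, $v\in q^{-1}\Z^n$, $I^*\in\R^n$, $0<R\le 1$ and $0<\rho\le1/4$. Suppose that
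\begin{equation}
\|iv\|\ge4\rho, \qquad 0<i<q, \label{separation}
\end{equation}
and put $\omega=\alpha-v$. Then there is a function $G\in C^n(\T^n\times\R^n)$ with the following properties.

{\rm (i)} $G(\theta+v,I)=G(\theta,I)$, and $G=0$ for $|I-I^*|\ge 2R$.

{\rm (ii)} The flow of $\langle\omega,I\rangle+G$ has exactly $q$ equilibria, namely $(iv,I^*)$, $0\le i<q$, and no other periodic trajectories.

{\rm (iii)} For $0\le r\le n-1$,
\begin{equation}
\|G\|_{C^{r+1}}\le C|\omega|\left(\frac{(1+q|\omega|)\log(1/\rho)}{\rho R}\right)^{r}. \label{estimate}
\end{equation}
\end{theorem}

\begin{definition}{\rm
A function $G$ given by Theorem \ref{local} will be called a {\it stopper} of type $v$ and order $q$ in the ball $\{|I-I^*|\le2R\}$.}
\end{definition}

Let $e=\omega/|\omega|$ and $\Gamma=\{iv\mid 0\le i<q\}\subset\T^n$. Since $n\ge2$ and $1,\alpha_1,\dots,\alpha_n$ are rationally independent,
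\begin{equation}
\R e\cap\Z^n=\{0\}. \label{irrational}
\end{equation}
We begin with the cohomological equation. The small divisors are summed by using their mutual separation, as in R\"ussmann \cite{Ru}.

\begin{lemma}\label{cohomological}
Let $b$ be a smooth function with zero integral, supported in the open unit ball of $\R^n$. For $0<\delta\le\rho$ define a function on $\T^n$ by
$$
b_\delta(\theta)=\sum_{i=0}^{q-1}\sum_{m\in\Z^n} b\left(\frac{\theta-iv-m}{\delta}\right).
$$
Then the equation $\langle e,\nabla U\rangle=b_\delta$ has a smooth $\Gamma$-invariant solution such that
$$
|D^sU|\le C_b\, q|\omega|\,\delta^{-s}\log(1/\delta), \qquad 0\le s\le n+1,
$$
where $C_b$ depends only on $n$ and $b$.
\end{lemma}

\noindent{\it Proof.} Let $N\ge1$. By (\ref{dioph}), the points $\langle k,\alpha\rangle\in\R/\Z$, $|k|\le N$, are at mutual distances at least $\gamma(2N)^{-n}$. There are at most $(3N)^n$ of them and one of them is $0$. Hence
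\begin{equation}
\sum_{0<|k|\le N}\frac1{\|\langle k,\alpha\rangle\|}\le\frac{2(2N)^n}{\gamma}\sum_{1\le l\le(3N)^n}\frac1l\le CN^n\log(2N). \label{divisors}
\end{equation}

The $k$-th Fourier coefficient of $b_\delta$ equals $q\delta^n\hat b(\delta k)$ if $\langle k,v\rangle\in\Z$, and it vanishes otherwise. It also vanishes for $k=0$. If $\langle k,v\rangle\in\Z$, then
$$
|\langle k,e\rangle|=\frac{|\langle k,\alpha\rangle-\langle k,v\rangle|}{|\omega|}\ge\frac{\|\langle k,\alpha\rangle\|}{|\omega|}.
$$
Thus termwise integration of the Fourier series gives a smooth $\Gamma$-invariant solution, and
$$
|D^sU|\le Cq|\omega|\,\delta^n\sum_{k\ne0}\frac{|k|^s|\hat b(\delta k)|}{\|\langle k,\alpha\rangle\|}.
$$
We have $|\hat b(\xi)|\le C_b(1+|\xi|)^{-n-s-1}$. Split the sum into the part $|k|\le1/\delta$ and the parts $2^{l-1}/\delta<|k|\le2^l/\delta$, $l\ge1$. By (\ref{divisors}),
$$
|D^sU|\le C_b\,q|\omega|\,\delta^{-s}\sum_{l\ge0}2^{-l}\log(2^{l+1}/\delta),
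$$
which proves the lemma. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{local}.} Write $I=I^*+ye+z$, where $y\in\R$ and $z\in e^\perp$. We first prescribe a family of Lagrangian tori, labelled by $(E,Z)\in\R\times e^\perp$. Then we define the Hamiltonian, up to normalization, to be equal to $E$ on the torus with label $(E,Z)$.

\smallskip

{\it Step 1. Profiles and scales.} Let $\Lambda\ge4^{2n}$ be a large constant depending only on $n$, and let $\lambda=\Lambda^{n-1/2}$. Choose smooth functions $b$ on $\R^n$ and $\sigma$ on $\R$, and a smooth radial function $\chi$ on $e^\perp$, each supported in the open unit ball, such that
\begin{eqnarray*}
&& -\tfrac12\le b\le\lambda-1, \qquad b(x)=\lambda-1 \ \text{ for } |x|\le2/\Lambda, \qquad \textstyle\int b=0,\\
&& -\tfrac1{2\lambda}\le\sigma'\le1, \qquad \sigma(s)=s \ \text{ for } |s|\le\tfrac1{8\lambda},\\
&& 0\le\chi\le1, \qquad \chi(Z)=1 \ \text{ for } |Z|\le\tfrac23.
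\end{eqnarray*}
To obtain $b$, take a bump of height $\lambda-1$ supported in $|x|<3/\Lambda$. Its integral is $O(\Lambda^{-1/2})$. For large $\Lambda$ it can therefore be cancelled by a negative bump of height at most $1/2$ supported in $1/2<|x|<1$. These choices depend only on $n$. For all values of the arguments we have
\begin{equation}
1+b\,\sigma'\chi\ge1/2. \label{monotone}
\end{equation}

With a small constant $c_0=c_0(n)\in(0,1]$ to be fixed below, put
$$
h=\frac{c_0\,\rho R}{(1+q|\omega|)\log(1/\rho)}
$$
and, for $j\ge0$,
$$
\rho_j=\Lambda^{-j}\rho, \qquad R_j=2^{-j}R, \qquad h_j=\Lambda^{-j(1+\frac1{2n})}h, \qquad \varepsilon_j=\lambda^{-j}h_j.
$$
Then $h_j\le\min(\rho_j,R_j)$. Since $\Lambda^{1/(2n)}\ge4$, we have
\begin{equation}
\eta_j:=\frac{q|\omega|\,h_j\log(1/\rho_j)}{\rho_jR_j}\le c_0(1+j\log\Lambda)2^{-j}, \qquad \sum_{j\ge0}\eta_j\le Cc_0. \label{eta}
\end{equation}
Also, from $(n-1)(1+\frac1{2n})=n-\frac12-\frac1{2n}$ we get
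\begin{equation}
\varepsilon_jh_j^{-s}\le4^{-j}h^{1-s}, \qquad 0\le s\le n. \label{decay}
\end{equation}

\smallskip

{\it Step 2. The tori.} Let $U_j$ be the solution given by Lemma \ref{cohomological} for $\delta=\rho_j$. Define
$$
u_j(\theta,E,Z)=h_j\,U_j(\theta)\,\sigma(E/\varepsilon_j)\,\chi(Z/R_j), \qquad u=\sum_{j\ge0}u_j.
$$
The sum is locally finite on the set $(E,Z)\ne(0,0)$, and all its terms vanish for $E=0$. Decompose $\nabla_\theta u_j=f_je+g_j$ with $g_j\in e^\perp$. Then
$$
f_j=h_j\,b_{\rho_j}(\theta)\,\sigma(E/\varepsilon_j)\,\chi(Z/R_j)
$$
and, by Lemma \ref{cohomological},
\begin{equation}
|f_j|\le Ch_j, \qquad |g_j|\le C\eta_jR_j, \qquad |\partial_Zg_j|\le C\eta_j. \label{fg}
\end{equation}
So the series $f=\sum f_j$ and $g=\sum g_j$ converge uniformly, and
$$
\Psi(\theta,E,Z)=(\theta,y,z)=(\theta,\,E+f,\,Z+g)
$$
is a continuous map. It is the identity outside the compact set $\{|E|\le h,\ |Z|\le R\}$ and on the hypersurface $E=0$.

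The function $f_j$ is supported in the interior of
$$
B_j=\{\dist(\theta,\Gamma)\le\rho_j,\ |E|\le\varepsilon_j,\ |Z|\le R_j\}.
$$
By (\ref{separation}), $B_j$ has $q$ disjoint components. The sets $B_j$ decrease, and their intersection is $S=\Gamma\times\{(0,0)\}$. We have
$$
\rho_{l+1}/\rho_l<2/\Lambda, \qquad \varepsilon_{l+1}/\varepsilon_l<1/(8\lambda), \qquad R_{l+1}/R_l<2/3.
$$
Therefore, for $l<j$, in a neighborhood of $B_j$,
\begin{equation}
u_l=\lambda^lE\,U_l(\theta), \qquad f_l=(\lambda-1)\lambda^lE. \label{plateau}
\end{equation}
In particular, $E+\sum_{l<j}f_l=\lambda^jE$ there.

\smallskip

{\it Step 3. Local form of $\Psi$.} Outside $B_0$ we have $y=E$. Let $x=(\theta,E,Z)\in B_j\setminus B_{j+1}$, and let $\theta^*$ be the point of $\Gamma$ nearest to $\theta$. Introduce the rescaled variables
$$
\bar\theta=\frac{\theta-\theta^*}{\rho_j}, \quad \bar E=\frac E{\varepsilon_j}, \quad \bar Z=\frac Z{R_j}, \quad \bar y=\frac y{h_j}, \quad \bar z=\frac z{R_j}.
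$$
Near $x$, all $f_l$ with $l>j$ vanish. At least one of the following two cases occurs.

(a) $|\bar Z|<2/3$ at $x$. Then, near $x$,
\begin{equation}
\bar y=\bar E+b(\bar\theta)\sigma(\bar E), \label{case_a}
\end{equation}
which does not involve $Z$. By (\ref{monotone}), $\partial\bar y/\partial\bar E\ge1/2$.

(b) $|\bar Z|>1/2$ at $x$. Then, near $x$, all $u_l$ with $l>j$ vanish as well, and
\begin{equation}
\bar y=\bar E+b(\bar\theta)\sigma(\bar E)\chi(\bar Z), \qquad \bar z=\bar Z+\xi(\bar\theta,\bar E,\bar Z), \qquad \xi=R_j^{-1}\sum_{l\le j}g_l. \label{case_b}
\end{equation}
We claim that $\xi$ and its derivatives up to order $n$ in the rescaled variables are bounded by $C\eta_j$. For the term $l=j$ this is Lemma \ref{cohomological}. For $l<j$, (\ref{plateau}) gives $u_l=\lambda^{l-j}h_j\bar E\,U_l(\theta)$. Since $\rho_l>\rho_j$, the lemma bounds the corresponding term by $C\lambda^{l-j}\eta_j$. Summation over $l$ proves the claim.

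For $\xi=0$ the Jacobi matrix $\partial(\bar y,\bar z)/\partial(\bar E,\bar Z)$ is block triangular, with diagonal blocks $1+b\sigma'\chi\ge1/2$ and the identity. Hence, by (\ref{eta}), we can choose $c_0$ so small that in case (b) this matrix has a uniformly bounded inverse, and the derivative of $\bar y$ with respect to $\bar E$, at fixed $\bar\theta$ and $\bar z$, is at least $1/4$. By (\ref{fg}), we may also require that $g$ is $\frac12$-Lipschitz in $Z$. This fixes $c_0$.

\smallskip

{\it Step 4. The Hamiltonian.} By the contraction principle, the equation $z=Z+g(\theta,E,Z)$ has a unique solution $Z(\theta,E,z)$. It is continuous everywhere and smooth for $E\ne0$. For fixed $\theta$ and $z$, the function
$$
E\mapsto y=E+f(\theta,E,Z(\theta,E,z))
$$
is continuous and equals $E$ for $|E|\ge h$. By Step 3, its derivative is at least $1/4$ for $E\ne0$, so it is a bijection of $\R$. Thus $\Psi$ is a continuous bijection which is the identity outside a compact set. Hence it is a homeomorphism.

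Let $K(\theta,y,z)$ be the $E$-component of $\Psi^{-1}$, and put
$$
G=|\omega|(K-y), \qquad \text{so that} \qquad \langle\omega,I\rangle+G=\langle\omega,I^*\rangle+|\omega|K.
$$
The function $G$ is $\Gamma$-invariant and is supported in $\Psi(B_0)\subset\{|y|\le h,\ |z|\le R\}$. This proves (i).

Near a point of $\Psi(B_j\setminus B_{j+1})$ we have $K=\varepsilon_j\bar E$, where $\bar E=\bar E(\bar\theta,\bar y,\bar z)$ is obtained by inverting (\ref{case_a}) or (\ref{case_b}). By the inverse function theorem and Step 3, this function is smooth, its derivatives up to order $n$ are bounded by $C$, and $\partial\bar E/\partial\bar y>0$. Since $h_j$ is the smallest of the three scales, (\ref{decay}) gives
\begin{equation}
|D^sK|\le C\varepsilon_jh_j^{-s}\le C\,4^{-j}h^{1-s} \quad \text{on } \Psi(B_j\setminus B_{j+1}), \qquad 0\le s\le n. \label{K}
\end{equation}
So $K$ is smooth and $\partial K/\partial y>0$ outside the finite set $\Psi(S)=S$. Each $\Psi(B_j)$ is a neighborhood of $S$. By (\ref{K}), all derivatives of $K$ up to order $n$ therefore tend to zero at $S$. Consequently $K\in C^n$, and $S$ is exactly the set of its critical points. Moreover, $\|G\|_{C^{r+1}}\le C|\omega|h^{-r}$ for $0\le r\le n-1$, which is (iii).

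\smallskip

{\it Step 5. The dynamics.} It remains to show that the flow of $K$ has no nonconstant periodic trajectory. Write $J=Ee+Z$. The phase space is the disjoint union of the tori
$$
\mathcal T_J=\Psi(\T^n\times\{(E,Z)\})=\{I=I^*+J+\nabla_\theta u(\theta,J)\}.
$$
Each of them is the graph of a smooth closed one-form, and
\begin{equation}
K(\theta,I^*+J+\nabla_\theta u(\theta,J))=\langle e,J\rangle. \label{HJ}
\end{equation}
Hence the tori are Lagrangian and invariant.

Let $J\ne0$. Then $u$ is smooth near $\T^n\times\{J\}$. Differentiating (\ref{HJ}) with respect to $J$, we find that along every trajectory in $\mathcal T_J$
$$
\frac d{dt}\big(\theta+\nabla_Ju(\theta,J)\big)=e.
$$
A trajectory of period $T>0$ would give $Te\in\Z^n$, contrary to (\ref{irrational}).

The torus $\mathcal T_0=\{I=I^*\}$ lies in the hypersurface $y=0$, on which $K$ vanishes identically. So the motion on $\mathcal T_0$ is given by $\dot\theta=(\partial K/\partial y)\,e$. A nonconstant trajectory avoids $S$. Its lift to $\R^n$ thus moves strictly monotonically along a line parallel to $e$, and by (\ref{irrational}) the trajectory is not periodic. This proves (ii). $\Box$

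\begin{remark}{\rm
The loss of smoothness comes from the condition $\int b=0$, which keeps the frequencies of the tori unchanged. Together with (\ref{monotone}), it restricts the slowing factor $\lambda$ to the order of the volume ratio $\Lambda^n$.}
\end{remark}

\section{Arbitrarily Slow Growth on $\CP^n$}

Let $I=(I_1,\dots,I_n)$ be the momentum map of the standard $\T^n$-action on $\CP^n$, normalized so that its image is the standard simplex. The preimage of the open simplex $\Delta$ is symplectomorphic to $\T^n\times\Delta$. Let $\varphi_0$ be the time-one map of $\langle\alpha,I\rangle$. Every nonzero multiple of $\alpha$ generates a dense subgroup of $\T^n$. Hence the only periodic points of $\varphi_0$ are the $n+1$ fixed points of the action.

Fix a closed cube $\K\subset\Delta$ on which $\langle\alpha,I\rangle\le1/2$. Inserted in a rotating frame, a stopper of order $q$ produces a single orbit of period $q$.

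\begin{lemma}\label{insertion}
Let $1\le r\le n-1$. Let $G_1,G_2,\dots$ be a finite or infinite sequence of stoppers of types $v_m$ and orders $q_m$, in pairwise disjoint balls $D_m\subset\K$. If the sequence is infinite, suppose that the $v_m$ are bounded and $\|G_m\|_{C^{r+1}}\to0$. Then
\begin{equation}
H=\langle\alpha,I\rangle+W, \qquad W(t,\theta,I)=\sum_mG_m(\theta-tv_m,I), \label{hamiltonian}
\end{equation}
is a $C^{r+1}$ function on $\R/\Z\times\CP^n$. The periodic orbits of its time-one map $\varphi$ are the $n+1$ fixed points of $\varphi_0$ and, for each $m$, one orbit of minimal period $q_m$ in $\T^n\times D_m$.
\end{lemma}

\noindent{\it Proof.} Each term of $W$ is $1$-periodic in $t$, by Theorem \ref{local} (i). The terms have disjoint supports in $\R/\Z\times\T^n\times\K$, and their $C^{r+1}$ norms tend to zero. So the series converges in $C^{r+1}$ and can be differentiated term by term. In particular, $dW=0$ outside the union of the sets $\T^n\times D_m$. By uniqueness of solutions, $\varphi=\varphi_0$ there.

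On $\T^n\times D_m$, the substitution $\theta=\theta'+tv_m$ transforms the equations into those of the autonomous Hamiltonian $\langle\alpha-v_m,I\rangle+G_m(\theta',I)$. Its flow $\psi^t$ preserves $\T^n\times D_m$ and commutes with the translation $\tau(\theta,I)=(\theta+v_m,I)$. Thus $\varphi^k=\tau^k\circ\psi^k$ on this set.

If $\varphi^k(x)=x$ for some $k\ge1$, then $\psi^{kq_m}(x)=x$. By Theorem \ref{local} (ii), $x$ is one of the $q_m$ equilibria of $\psi^t$. These are permuted cyclically by $\tau$, and hence by $\varphi$. $\Box$

\begin{theorem}\label{slow}
Let $n\ge2$, and let $N:(0,\infty)\to[0,\infty)$ be any nondecreasing unbounded function. There is a time-periodic Hamiltonian of class $C^n$ on $\CP^n$, arbitrarily $C^n$-close to $\langle\alpha,I\rangle$, whose time-one map has infinitely many periodic orbits and satisfies
$$
P(T)\le n+1+N(T) \qquad \text{for all } T>0.
$$
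\end{theorem}

Taking $N(T)=\log(1+T)$, we obtain

\begin{corollary}
For every $r\ge1$ and $n\ge r+1$ there is a $C^r$ Hamiltonian diffeomorphism of $\CP^n$ with infinitely many periodic orbits such that
$$
\lim_{T\to\infty}\frac{\log P(T)}{\log T}=0.
$$
\end{corollary}

\noindent{\it Proof of Theorem \ref{slow}.} There are infinitely many integers $q\ge2$ such that $\|i\alpha\|>\|q\alpha\|$ for all $0<i<q$. For them, (\ref{dioph}) and the pigeonhole principle give
$$
\gamma q^{-1/n}\le\|q\alpha\|\le Cq^{-1/n}.
$$
Let $p\in\Z^n$ be the point nearest to $q\alpha$, and put $v=p/q$, $\omega=\alpha-v$. Then $q|\omega|=\|q\alpha\|$. For $0<i\le q/2$ we have
$$
\|iv\|\ge\|i\alpha\|-i|\omega|\ge\tfrac12\|q\alpha\|.
$$
The same bound holds for $q/2<i<q$, because $\|(q-i)v\|=\|iv\|$. So (\ref{separation}) is satisfied with $\rho=\gamma q^{-1/n}/8$. By (\ref{estimate}), in any ball of radius $2R\le2$ there is a stopper of order $q$ with
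\begin{equation}
\|G\|_{C^n}\le Cq^{-1-1/n}\left(\frac{q^{1/n}\log q}{R}\right)^{n-1}=Cq^{-2/n}\left(\frac{\log q}R\right)^{n-1}. \label{small}
\end{equation}
For fixed $R$, this tends to zero as $q\to\infty$.

Take pairwise disjoint closed balls $D_1,D_2,\dots$ in $\K$, and let $\epsilon>0$. By (\ref{small}), we can choose stoppers $G_m$ in $D_m$, of orders $q_1<q_2<\cdots$, such that
$$
\|G_m\|_{C^n}\le\epsilon/m, \qquad N(q_m)\ge m.
$$
Their types are bounded independently of $\epsilon$, so $\|W\|_{C^n}\le C\epsilon$ in (\ref{hamiltonian}). The number of indices $m$ with $q_m\le T$ is at most $N(T)$. The theorem now follows from Lemma \ref{insertion}. $\Box$

\begin{remark}{\rm
The new orbits are totally degenerate, since the Hessian of $K$ vanishes on $S$. Further, $\partial K/\partial y\ge0$, so the equilibria disappear when $K$ is replaced by $K+\epsilon y$, $\epsilon>0$. Orbits that can be removed in this way do not contribute to the homological count used in \cite{Sh}.}
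\end{remark}

\section{Prescribing the Numbers of Periodic Orbits}

So far the periods have been best approximation denominators of $\alpha$. At the cost of some smoothness, all periods can be used at once.

\begin{theorem}\label{realization}
Let $r\ge1$, $d\ge0$ and $n\ge r(d+5)+2$ be integers. Let $a_1,a_2,\dots$ be nonnegative integers with $a_q=O(q^d)$. Then there is a $C^r$ Hamiltonian diffeomorphism of $\CP^n$ with exactly $n+1+a_1$ fixed points and, for every $q\ge2$, exactly $a_q$ periodic orbits of minimal period $q$.
\end{theorem}

For each $q$ we need a rational vector near $\alpha$ that generates a well separated subgroup of order $q$.

\begin{lemma}\label{lattice}
Let $n\ge5$. For every $q\ge1$ there is $v\in q^{-1}\Z^n$ such that
$$
q|\alpha-v|\le Cq^{1/n}, \qquad \|iv\|\ge cq^{-2/n} \quad \text{for } 0<i<q.
$$
\end{lemma}

\noindent{\it Proof.} Put
$$
L=\max\{6,\lceil(2q)^{1/n}\rceil\}, \qquad \delta=\frac{\gamma q^{-1/n}}{3\sqrt n\,L}<\frac1L.
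$$
Let $\Pi$ be the set of the $L^n$ vectors $p\in\Z^n$ with $0\le p_l-q\alpha_l<L$ for all $l$. Say that an integer $0<i<q$ {\it excludes} $p\in\Pi$ if $\|ip/q\|<\delta$. It suffices to find $p\in\Pi$ that is not excluded by any $i$, and to take $v=p/q$. Let $k\ge2$ be the denominator of $i/q$ in lowest terms.

Suppose $k<L$. Then $ip/q\in k^{-1}\Z^n$ and $\delta<1/k$. So $i$ excludes $p$ only if $k$ divides all the $p_l$. The proportion of vectors in $\Pi$ excluded by all such $i$ together is at most
$$
\sum_{2\le k<L}\left(\frac1k+\frac1L\right)^n\le2\left(\frac23\right)^5+\sum_{k\ge4}\left(\frac2k\right)^5<\frac12.
$$

Suppose $k\ge L$. We claim that $i$ excludes at most one vector. Assume that it excludes $p$ and $p'\ne p$, and let $s$ be a nonzero coordinate of $p-p'$. Then $0<|s|<L$ and $\|is/q\|<2\delta$. Let $i'$ be the residue of $is$ modulo $q$ of least absolute value. Since $k$ does not divide $s$, we have $0<|i'|<2\delta q<q$. Therefore
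$$
\|i'\alpha\|\le\|s\,ip/q\|+|i'|\,|\alpha-p/q|<L\delta+2\sqrt n\,L\delta\le\gamma q^{-1/n},
$$
which contradicts (\ref{dioph}).

Altogether, fewer than $L^n/2+q\le L^n$ vectors are excluded. $\Box$

\medskip

\noindent{\it Proof of Theorem \ref{realization}.} Here the constants may also depend on the sequence $(a_q)$. The series $\sum a_qq^{-d-2}$ converges. So we can choose a nonincreasing sequence
$$
\ell_q\ge cq^{-(d+2)/n}
$$
such that each $\ell_q$ is the side of $\K$ divided by a power of $2$, and $\sum a_q\ell_q^n$ is less than the volume of $\K$.

For $q=1,2,\dots$ successively, place $a_q$ dyadic subcubes of side $\ell_q$ in $\K$, all with disjoint interiors. This is possible because, at each step, the free part of $\K$ has positive volume and is a union of dyadic cubes of the current size. At the center of each cube of side $\ell_q$, take the ball of radius $2R=\ell_q/4$.

In each of these $a_q$ balls take a stopper of order $q$, whose type $v$ is given by Lemma \ref{lattice}. We can take $\rho=cq^{-2/n}$, and we have $1+q|\omega|\le Cq^{1/n}$. Since $r\le n-1$, estimate (\ref{estimate}) gives
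$$
\|G\|_{C^{r+1}}\le Cq^{-1+1/n}\left(q^{(d+5)/n}\log(2q)\right)^r.
$$
This tends to zero as $q\to\infty$, because $n>1+r(d+5)$. There are finitely many stoppers of each order, and their types are bounded. Lemma \ref{insertion} completes the proof. $\Box$

\begin{example}{\rm
Let $n\ge5r+2$. Taking $a_q\in\{0,1\}$, we see that every set of positive integers containing $1$ is the set of minimal periods of a $C^r$ Hamiltonian diffeomorphism of $\CP^n$.

Let $n\ge6r+2$ and $0<s\le2$. The sequence $a_q=\lfloor q^s\rfloor-\lfloor(q-1)^s\rfloor$ is $O(q)$, and it gives
$$
P(T)=n+1+\lfloor T^s\rfloor, \qquad T=1,2,\dots
$$
Thus every growth exponent between $0$ and $2$ occurs.}
\end{example}

\begin{remark}{\rm
Theorems \ref{slow} and \ref{realization} hold, with the same proofs, on every closed toric symplectic manifold of dimension $2n$. The number $n+1$ is then replaced by the number of fixed points of the torus action.}
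\end{remark}

\section{Closed Characteristics on Convex Hypersurfaces}

By the classical suspension of a time-periodic Hamiltonian, Theorem \ref{slow} has a counterpart for Reeb flows. It shows that, in finite smoothness, the dichotomy conjectured in \cite{Al} for three-manifolds does not extend to any higher dimension, even under convexity.

\begin{theorem}\label{convex}
Let $n\ge2$, and let $N:(0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a compact strictly convex hypersurface $\Sigma\subset\R^{2n+2}$ of class $C^n$ with infinitely many simple closed characteristics, such that for every $T>0$ at most $n+1+N(T)$ of them have action at most $T$.
\end{theorem}

\noindent{\it Proof.} On $\C^{n+1}$ we use the variables $I_l=\pi|w_l|^2$ and $\theta_l=(\arg w_l)/2\pi$, $l=0,\dots,n$. As before, $I=(I_1,\dots,I_n)$ and $\theta=(\theta_1,\dots,\theta_n)$. Let $W$ be the perturbation constructed in the proof of Theorem \ref{slow} for the function $T\mapsto N(T/4)$. Let $\kappa$ be a smooth function with compact support in $(0,\infty)$, equal to $1$ on $[1/4,2]$. Put
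$$
F=I_0+\langle\alpha,I\rangle+\kappa(I_0)\,W(\theta_0,\theta,I), \qquad \Sigma=F^{-1}(1).
$$
The last term of $F$ is supported in a fixed compact set on which all $w_l$ are nonzero. If $\|W\|_{C^n}$ is small, then $F$ is a $C^n$ function that is $C^2$-close to a positive definite quadratic form. So $\Sigma$ is compact and strictly convex.

On the part of $\Sigma$ where $I\notin\K$, the flow of $F$ is linear, with the rationally independent frequencies $1,\alpha_1,\dots,\alpha_n$. Its closed trajectories there are the $n+1$ coordinate circles.

On the part where $I\in\K$ we have $1/4<I_0<2$, so $\kappa=1$ near this part. It is a graph over the variables $(\theta_0,\theta,I)$. There $\dot\theta_0=1$, and $(\theta,I)$ satisfies the equations of the Hamiltonian (\ref{hamiltonian}) with time $\theta_0$. By Lemma \ref{insertion}, this part contains exactly one simple closed characteristic for each $m$.

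The $m$-th characteristic has period $q_m$, and $\dot\theta=v_m$ along it. The components of $v_m$ are positive, so its action is
$$
\int_0^{q_m}\big(I_0+\langle v_m,I\rangle\big)\,dt\ge\frac{q_m}4.
$$
If this action is at most $T$, then $m\le N(q_m/4)\le N(T)$. $\Box$

\begin{thebibliography}{99}

\bibitem{Al} B. Albach, {\it Quadratic growth of geodesics on the two-sphere}, preprint (2025).

\bibitem{AHO} B. Albach, U. Hryniewicz and A. Oancea, contribution to: B. Albach et al., {\it Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896 (2026).

\bibitem{AK} D. V. Anosov and A. B. Katok, {\it New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.

\bibitem{BHS} L. Buhovsky, V. Humili\`ere and S. Seyfaddini, {\it A $C^0$ counterexample to the Arnold conjecture}, Invent. Math. {\bf 213} (2018), 759--809.

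\bibitem{Fr} J. Franks, {\it Geodesics on $S^2$ and periodic points of annulus homeomorphisms}, Invent. Math. {\bf 108} (1992), 403--418.

\bibitem{FH} J. Franks and M. Handel, {\it Periodic points of Hamiltonian surface diffeomorphisms}, Geom. Topol. {\bf 7} (2003), 713--756.

\bibitem{GG1} V. L. Ginzburg and B. Z. G\"urel, {\it A $C^2$-smooth counterexample to the Hamiltonian Seifert conjecture in $\R^4$}, Ann. of Math. {\bf 158} (2003), 953--976.

\bibitem{GG2} V. L. Ginzburg and B. Z. G\"urel, {\it Hyperbolic fixed points and periodic orbits of Hamiltonian diffeomorphisms}, Duke Math. J. {\bf 163} (2014), 565--590.

\bibitem{He} M. R. Herman, {\it Examples of compact hypersurfaces in $\R^{2p}$, $2p\ge6$, with no periodic orbits}, in: Hamiltonian Systems with Three or More Degrees of Freedom, Kluwer, 1999.

\bibitem{Hi} N. Hingston, {\it On the growth of the number of closed geodesics on the two-sphere}, Internat. Math. Res. Notices (1993), 253--262.

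\bibitem{HZ} H. Hofer and E. Zehnder, {\it Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{LC} P. Le Calvez, {\it Periodic orbits of Hamiltonian homeomorphisms of surfaces}, Duke Math. J. {\bf 133} (2006), 125--184.

\bibitem{Ox} J. C. Oxtoby, {\it Stepanoff flows on the torus}, Proc. Amer. Math. Soc. {\bf 4} (1953), 982--987.

\bibitem{Ru} H. R\"ussmann, {\it On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus}, Lecture Notes in Phys. {\bf 38}, Springer, 1975, 598--624.

\bibitem{Sc} W. M. Schmidt, {\it Diophantine Approximation}, Lecture Notes in Math. {\bf 785}, Springer, 1980.

\bibitem{Sh} E. Shelukhin, {\it On the Hofer--Zehnder conjecture}, Ann. of Math. {\bf 195} (2022), 775--839.

\end{thebibliography}

\end{document}
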